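\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,thmtools,thm-restate,hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{example}

\newcommand{\catc}{\mathcal{C}}
\newcommand{\caus}{\mathrm{Caus}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Af}{\mathrm{Af}}
\newcommand{\dis}{\mathsf{d}}
\newcommand{\mix}{\mathsf{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\afb}{\mathfrak{b}}

\title{Higher-order causal theories are fully complete\\ models of pomset logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simmons and Kissinger proved that the category $\caus[\catc]$ of higher-order causal processes over an additive precausal category $\catc$ is a model of $\bv$-logic with additives. They later showed that a given wiring of systems is causal exactly when it is a proof net of an extension of pomset logic. This paper proves full completeness: if $\catc$ has no negative scalars, every dinatural family of causal processes is a convex combination of proof nets, in exactly one way. This covers higher-order probability theory and higher-order quantum theory. The hypothesis is necessary. We classify the dinatural families over every additive precausal category, and with negative scalars some unprovable formula has one. For non-negative real scalars, we also show that $\caus[\catc]$ models second-order $\bv$ with additives, with quantifiers built from ends and coends. Finally, in quantum theory, dinaturality for pure maps alone, which the quantum switch satisfies, forces a process to be a coherent combination of proof nets.
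\end{abstract}

\section{Introduction}\label{sec:intro}

Operations such as swapping two systems, or feeding one channel into another, never inspect the systems they act on. For a family $\theta_X$ of processes with $m$ inputs and $n$ outputs of a variable type $X$, this is expressed by the equation
\begin{equation}\label{eq:nat}
f^{\otimes n}\circ\theta_X=\theta_Y\circ f^{\otimes m}
\qquad\text{for all } f:X\to Y.
\end{equation}
The case $m=1$, $n=0$ is the causality condition, which says that processes preserve discarding. We call a family satisfying \eqref{eq:nat} \emph{uniform}. Every proof in a logic of processes gives a uniform family. A model is \emph{fully complete} if the converse holds as well~\cite{AJ,BS}.

The $\caus[-]$ construction of Kissinger and Uijlen~\cite{KU} turns a category $\catc$ of unnormalised processes into a category whose types record signalling constraints. Simmons and Kissinger~\cite{SK22} proved that, for additive precausal $\catc$, one-way signalling is a self-dual connective $<$ which makes $\caus[\catc]$ a model of Guglielmi's logic $\bv$~\cite{Gug}. In~\cite{SK24} they determined which wirings are causal: they are the proof nets of Retor\'e's pomset logic~\cite{Ret97}, extended with atoms for first-order systems. Pomset logic is strictly stronger than $\bv$~\cite{NS}, so it is the logic for which one can hope to have full completeness.

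These results concern processes that are given as wirings. Full completeness concerns all uniform families. Such a family might contain something other than wires, or combine incorrect wirings whose causal loops cancel. For multiplicative linear logic, Blute and Scott~\cite{BS} proved full completeness up to linear combinations in a category of topological vector spaces. Schalk and Steele~\cite{SS} proved it for double glueings of compact closed categories with biproducts. Those theorems do not involve $<$, and the glued categories contain many test objects that are not available in $\caus[\catc]$. A different use of naturality, in auxiliary systems with the type held fixed, characterises all the morphisms of $\caus[\catc]$~\cite{WH}.

In this paper, we determine the uniform families over every additive precausal category (Theorem~\ref{thm:class}). They are the convex combinations of proof nets if and only if $-1$ is not a scalar of $\catc$ (Theorem~\ref{thm:main}). We then go further in two directions. We add second-order quantifiers to the model of~\cite{SK22} (Theorem~\ref{thm:poly}), and show that exponentials cannot be added. In quantum theory, we weaken uniformity enough to admit indefinite causal order, and find that proof nets are still the only wirings that occur (Theorem~\ref{thm:quantum}). All proofs are in the appendices.

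\section{Causal Types}\label{sec:types}

Morphisms $I\to A$, $A\to I$ and $I\to I$ are called \emph{states}, \emph{effects} and \emph{scalars}. We identify effects on $A$ with states of $A^*$, and take duals to be compatible with $\otimes$ and $\oplus$ in the canonical way.

\begin{definition}[\cite{SK22}]
A compact closed category $\catc$ with biproducts and scalars $R:=\catc(I,I)\neq\{0\}$ is \emph{additive precausal} if:
\begin{description}
\item[APC1.] There are discarding effects $\dis_A$ with $\dis_I=1$, $\dis_{A\otimes B}=\dis_A\otimes\dis_B$ and $\dis_{A\oplus B}=[\dis_A,\dis_B]$. We write $\mix_A:I\to A$ for the transpose of $\dis_{A^*}$.
\item[APC2.] The scalar $\dis_A\circ\mix_A$ is invertible whenever $A$ is non-zero.
\item[APC3.] Each $A$ has a finite, jointly epic family of states $\rho_i$ with $\dis_A\circ\rho_i=1$.
\item[APC4.] Addition in $R$ is cancellative, of any two scalars one is a summand of the other, and non-zero scalars are invertible.
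\item[APC5.] Every effect on $A$ is a summand of a scalar multiple of $\dis_A$.
\end{description}
\end{definition}

We use the following facts from~\cite[Section~3]{SK22}. Adjoining formal differences of morphisms embeds $\catc$ in a compact closed category whose scalars form a field $K$. There, each object $A$ has a finite basis with a dual basis, so it can be identified with its finite-dimensional $K$-vector space $V_A$ of states. We therefore regard morphisms of $\catc$ as linear maps. Every linear map $V_A\to V_B$ is a difference of two of them. By APC2 for $I^{\oplus n}$, the field $K$ has characteristic zero.

Call $\catc$ \emph{positive} if $-1\notin R$. By APC4, $R$ is then the set of non-negative elements for an ordering of $K$. If $\catc$ is not positive, then $R=K$.

\begin{example}
The category $\mathrm{Mat}[\mathbb R^+]$ of non-negative matrices is positive. So is the category $\mathrm{CP}^*$ of finite-dimensional C*-algebras and completely positive maps. The quasi-probabilistic theory $\mathrm{Mat}[\mathbb R]$ is not.
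\end{example}

For a set $c$ of states of $A$, let $c^*$ be the set of effects taking the value $1$ on all of $c$.

\begin{definition}[\cite{KU,SK22}]
A \emph{type} is a pair $X=(A,c_X)$, with a non-zero \emph{carrier} $A$, such that $c_X=c_X^{**}$ and $c_X$ is \emph{flat}: it contains an $R$-multiple $u_X$ of $\mix_A$, and $c_X^*$ contains an $R$-multiple $t_X$ of $\dis_A$. It is \emph{first-order} if $c_X=\{\dis_A\}^*$. The objects of $\caus[\catc]$ are the types, together with $\mathbf 0=(0,\emptyset)$ and $\mathbf 1=(0,\{0\})$. Its morphisms $X\to Y$, the \emph{causal maps}, are the morphisms of $\catc$ sending $c_X$ into $c_Y$.
\end{definition}

The unit is $I=(I,\{1\})$ and the dual of $X$ is $X^*=(A^*,c_X^*)$. Three connectives are carried by the tensor product of the carriers:
\begin{gather*}
c_{X\otimes Y}=\{x\otimes y\mid x\in c_X,\ y\in c_Y\}^{**},\qquad X\parr Y=(X^*\otimes Y^*)^*,\\
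c_{X<Y}=\{h\in c_{X\parr Y}\mid \exists r\in c_X.\ \forall\pi\in c_Y^*.\ (\id\otimes\pi)\circ h=r\}.
\end{gather*}
We write $X\multimap Y$ for $X^*\parr Y$. The main theorem of~\cite{SK22} says that these operations make $\caus[\catc]$ a $\bv$-category.

For a type $X$, let $\af_X$ be the affine hull of $c_X$. For an affine subspace $\af$, let $\af^*$ be the set of all linear functionals equal to $1$ on it. The next lemma is a form of the affine closure theorem of~\cite{SK22}.

\begin{restatable}{lemma}{lemdense}\label{lem:dense}
Let $A$ be non-zero and let $u$ be a non-zero $R$-multiple of $\mix_A$. For each $v\in V_A$, the vector $u+s(v-u)$ is a state in $\catc$ for infinitely many $s\in K$.

Moreover, $X\mapsto\af_X$ is a bijection from the types with carrier $A$ to the affine subspaces $\af\subseteq V_A$ such that $\af$ contains an $R$-multiple of $\mix_A$ and $\af^*$ contains one of $\dis_A$. It satisfies $c_X=\af_X\cap\catc(I,A)$ and $\af_{X^*}=\af_X^*$.
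\end{restatable}

Causality can therefore be checked on the components of a vector, as in the subspace descriptions of higher-order types in~\cite{HO,Jen}. A \emph{grading} of $X$ is a decomposition
\[
V_A=V_X^+\oplus V_X^0\oplus V_X^-\quad\text{with}\quad
V_X^0=Ku_X,\quad \af_X=u_X+V_X^+,\quad \ker t_X=V_X^+\oplus V_X^-.
\]
Every type has one, and $V_X^-=0$ if $X$ is first-order. Let the three connectives act on the signs $\{-,0,+\}$ as idempotent operations with unit $0$, with the remaining values given by
\[
\begin{array}{cc|ccc}
s&s'&s\otimes s'&s<s'&s\parr s'\\\hline
+&-&-&-&+\\
-&+&-&+&+
\end{array}
\]
These are the rules for coherence, equality and incoherence in the coherence-space semantics of pomset logic~\cite{Ret97}.

\begin{restatable}{lemma}{lemsigns}\label{lem:signs}
Let $X$ and $Y$ be graded types. Then $X^*$ is graded by $V_{X^*}^s=(V_X^{-s})^*$. For $\square\in\{\otimes,<,\parr\}$, the type $X\,\square\,Y$ is graded by giving $V_X^s\otimes V_Y^{s'}$ the sign $s\,\square\,s'$.
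\end{restatable}

\section{Proof Nets}\label{sec:nets}

Following~\cite{SK24}, we use two sorts of variable, \emph{regular} and \emph{first-order}. A \emph{formula} $F$ is built from $I$ and literals $\alpha,\alpha^\perp$ using $\otimes$, $<$ and $\parr$. Let $P$ be its set of occurrences of negative literals, which we think of as inputs, and $Q$ its set of occurrences of positive literals.

A \emph{link} pairs a negative and a positive occurrence of the same variable. A \emph{partial linking} is a set of disjoint links. A \emph{linking} is a partial linking in which only negative first-order occurrences may be left unlinked. Unlinked inputs will be discarded. We also view a linking $\sigma$ as an injection $Q\to P$.

For distinct occurrences $a$ and $b$, draw an \emph{arc} $b\to a$ if the smallest subformula containing both is a $\otimes$, or is a $<$ with $b$ on the left.

\begin{definition}
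A \emph{cycle} of a linking $\sigma$ is a cyclic sequence $a_1,b_1,\dots,a_k,b_k$ of distinct occurrences, with $k\geq1$, such that each $\{a_i,b_i\}$ is a link of $\sigma$ and each $b_i\to a_{i+1}$ is an arc. If a link $\{a_i,b_i\}$ is first-order, $b_i$ must be its positive end. The cycle is \emph{chordless} if the pairs $\{b_i,a_{i+1}\}$ are the only pairs of its occurrences joined by an arc. A \emph{proof net} is a linking without chordless cycles.
\end{definition}

Without first-order variables, this is Retor\'e's correctness criterion for pomset logic; see~\cite{NS,Ret21}.

An \emph{orientation} $s$ of a partial linking $\lambda$ gives the sign $+$ to one end of each link, $-$ to the other end, and $0$ to all remaining occurrences. A first-order link must have $+$ at its positive end. Evaluating $F$ on these signs, with $I$ read as $0$, gives a sign $F(s)$. Call $\lambda$ \emph{bad} if $F(s)=-$ for some orientation $s$ of $\lambda$. For regular variables, the next lemma is essentially Retor\'e's characterisation of correctness by coherence spaces~\cite{RetSem,Ret21}.

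\begin{restatable}{lemma}{lemnets}\label{lem:nets}
A linking is a proof net if and only if it contains no bad partial linking.
\end{restatable}

\section{Uniform Processes}\label{sec:uniform}

An \emph{interpretation} $X$ assigns a type $X_\alpha$ to each variable $\alpha$, which must be first-order if $\alpha$ is. Reading $\alpha^\perp$ as $X_\alpha^*$ and $\alpha$ as $Y_\alpha$ makes a formula into a functor $F(X,Y)$, contravariant in $X$ and covariant in $Y$.

\begin{definition}
A \emph{uniform process} of $F$ is a dinatural family of states $\theta_X\in c_{F(X,X)}$. That is, $F(\id,f)\circ\theta_X=F(f,\id)\circ\theta_Y$ for all families of causal maps $f_\alpha:X_\alpha\to Y_\alpha$.
\end{definition}

Dinatural transformations $F\to G$ are included, as the uniform processes of $F\multimap G$. Write $X_p$ for the carrier assigned to the variable of an occurrence $p$. By compact closure, $\theta_X$ is a morphism $\bigotimes_{p\in P}X_p\to\bigotimes_{q\in Q}X_q$ of $\catc$, and dinaturality is equation~\eqref{eq:nat} in each variable.

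The \emph{wiring} $w_\sigma$ of a linking $\sigma$ is the morphism that sends input $\sigma(q)$ to output $q$ and discards the unlinked inputs. Wirings satisfy~\eqref{eq:nat}, and they generate all its solutions. The analogous fact for naturality with respect to all morphisms of a compact closed category is known as feeble full completeness~\cite{SS}. Here only causal maps are available, and $\theta_X$ may depend on the sets of states as well as on the carriers.

\begin{restatable}{lemma}{lemwires}\label{lem:wires}
Fix an object $B$ of $\catc$. Let $\theta_X:\bigotimes_{p\in P}X_p\to\big(\bigotimes_{q\in Q}X_q\big)\otimes B$ be morphisms of $\catc$, natural with respect to causal maps. Then there are unique states $b_\sigma\in\catc(I,B)$, indexed by the linkings, such that $\theta_X=\sum_\sigma w_\sigma\otimes b_\sigma$ for all $X$.
\end{restatable}

It remains to decide which combinations of wirings are causal.

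\begin{restatable}{theorem}{thmclass}\label{thm:class}
Over any additive precausal category, the uniform processes of $F$ are exactly the sums $\sum_\sigma a_\sigma w_\sigma$ over linkings, with coefficients $a_\sigma\in R$, such that
\[
\sum_\sigma a_\sigma=1\qquad\text{and}\qquad
\sum_{\sigma\supseteq\lambda}a_\sigma=0\quad\text{for every bad partial linking }\lambda.
\]
The process determines the coefficients.
\end{restatable}

In particular, a single wiring is causal under all interpretations exactly when it is a proof net. This recovers the characterisation in~\cite{SK24}, with the criterion in a different form. In general, the equations allow incorrect wirings to cancel.

\begin{example}\label{ex:cancel}
Let $F=(\alpha\otimes\alpha^\perp)\parr\alpha\parr\alpha^\perp\parr\alpha\parr\alpha^\perp$ with $\alpha$ regular. If $F(s)=-$, then any occurrence of sign $+$ lies in the tensor, next to one of sign $-$. So the only bad partial linking is the single link inside the tensor. Two linkings $\tau,\tau'$ contain it. If $\sigma$ is any other linking and $-1\in R$, then $w_\sigma+w_\tau-w_{\tau'}$ is a uniform process outside the linear span of the proof nets.
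\end{example}

Negative scalars are the only obstruction. By a \emph{convex combination} we mean one whose coefficients lie in $R$ and sum to $1$.

\begin{restatable}[Full completeness]{theorem}{thmmain}\label{thm:main}
For an additive precausal category $\catc$, the following are equivalent.
\begin{enumerate}
\item $\catc$ is positive.
\item For every formula $F$, the uniform processes of $F$ are exactly the convex combinations of the wirings of its proof nets, and each has only one such expression.
\item Every formula that has a uniform process has a proof net.
\end{enumerate}
\end{restatable}

Thus classical and quantum theory have the same uniform processes. They form a simplex whose vertices are the proof nets, and each can be performed by choosing a proof net at random.

One further condition removes the mixtures. Call a uniform process \emph{monoidal} if $\theta_{X\otimes Y}=\theta_X\otimes\theta_Y$ in $\catc$, after reordering the tensor factors.

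\begin{restatable}{corollary}{cormonoidal}\label{cor:monoidal}
Over any additive precausal category, $\sigma\mapsto w_\sigma$ is a bijection from the proof nets of $F$ to its monoidal uniform processes.
\end{restatable}

\section{Polymorphic Types}\label{sec:poly}

In this section $R=\mathbb R^+$. Functorial polymorphism~\cite{BFSS} interprets a universal quantifier by an \emph{end} $\int_XF(X,X)$. This is the universal object $E$ with a \emph{wedge}, meaning a dinatural family of maps $E\to F(X,X)$. We let $X$ range over types. Full completeness computes the first examples.

\begin{restatable}{corollary}{corend}\label{cor:end}
If a formula $F$ has $n$ proof nets, its end over all its variables exists in $\caus[\catc]$. It is the first-order type on $I^{\oplus n}$ if $n>0$, and $\mathbf 0$ if $n=0$.
\end{restatable}

We now allow arbitrary nesting. \emph{Second-order formulas} are built from regular literals and $I,\mathbf 0,\mathbf 1$ using $\otimes,<,\parr$, the product $\times$, the coproduct $\oplus$ and the quantifiers $\forall,\exists$. Variables may take any object as their value, and we treat $\mathbf 0$ and $\mathbf 1$ as separate cases. So a \emph{uniform map} $F\to G$ is a family of causal maps, one for each assignment of objects to the variables, that is dinatural in the variables assigned types. The matching interpretation of the quantifiers is
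\[
\forall\alpha.F:=F[\mathbf 0/\alpha]\times F[\mathbf 1/\alpha]\times\int_XF(X,X),
\qquad \exists\alpha.F:=(\forall\alpha.F^\perp)^*.
\]

\begin{restatable}{theorem}{thmpoly}\label{thm:poly}
If $R=\mathbb R^+$, then $\caus[\catc]$ is a model of second-order $\bv$ with additives, in the following sense.
\begin{enumerate}
\item All the ends required to interpret second-order formulas exist.
\item For each finite set of free variables, formulas and uniform maps form a $\bv$-category with finite products and coproducts. Uniform maps are closed under substitution. If $\alpha$ is not free in $H$, uniform maps $H\to\forall\alpha.F$ correspond naturally and bijectively to uniform maps $H\to F$.
\item A closed formula denotes $\mathbf 0$, $\mathbf 1$, or a type with carrier $I^{\oplus n}$ whose states form a polytope. This denotation can be chosen independently of $\catc$.
\end{enumerate}
\end{restatable}

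Lemma~\ref{lem:wires} provides a finite-dimensional carrier for each end. The remaining difficulty is flatness, which requires a single rescaling to make both a state and an effect multiples of $\mix$ and $\dis$. We obtain it from the weighted analytic centre of a polytope, a standard tool of convex optimisation.

The polytopes need not be simplices. For $2:=I\oplus I$, the formula $(2\multimap2)\otimes(2\multimap2)$ denotes the non-signalling boxes~\cite{KU}. These include the PR box~\cite{PR}, which is not a mixture of deterministic ones.

The only connectives of linear logic still missing are the exponentials. The usual argument about group-like elements rules them out.

\begin{restatable}{proposition}{propexp}\label{prop:exp}
$\caus[\catc]$ has no linear exponential comonad.
\end{restatable}

\section{Coherent Quantum Processes}\label{sec:quantum}

The quantum switch~\cite{CDPV} is defined in the same way in every dimension, yet it involves interference between two wirings. It satisfies~\eqref{eq:nat} for isometries, but not for all channels. Pure higher-order maps with quantum control have their own $\bv$ semantics~\cite{HT}, so it is natural to ask how much of Theorem~\ref{thm:main} survives when $f$ is required to be pure.

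Take $\catc=\mathrm{CP}^*$, and consider only types carried by full matrix algebras $\mathcal L(H)$. We return to the formulas of Section~\ref{sec:nets}, now allowing fixed types, such as a control qubit, as constants. Constants are read as $I$ in the definition of a proof net. Let $B$ be the tensor product of their carriers. A family of states $\theta_X\in c_{F(X,X)}$ is \emph{purely uniform} if it is dinatural for causal maps of the form $\rho\mapsto V\rho V^\dagger$. The states themselves need not be pure.

Given linkings $\sigma,\tau$ and a variable-preserving bijection $\pi:P\setminus\sigma(Q)\to P\setminus\tau(Q)$, define
\[
D_{\sigma,\tau,\pi}\Big(\bigotimes_{p\in P}|v_p\rangle\langle v'_p|\Big)
:=\prod_{p\notin\sigma(Q)}\langle v'_{\pi(p)}|v_p\rangle\cdot
\bigotimes_{q\in Q}|v_{\sigma(q)}\rangle\langle v'_{\tau(q)}|.
\]
This map wires the kets by $\sigma$ and the bras by $\tau$. In particular, $D_{\sigma,\sigma,\id}=w_\sigma$.

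\begin{restatable}{theorem}{thmquantum}\label{thm:quantum}
A family of states $\theta_X\in c_{F(X,X)}$ is purely uniform if and only if
\[
\theta_X=\sum_{\sigma,\tau,\pi}D_{\sigma,\tau,\pi}\otimes b_{\sigma,\tau,\pi}
\]
for operators $b_{\sigma,\tau,\pi}\in B$ independent of $X$, where $\sigma$ and $\tau$ range over the proof nets of $F$. In particular, $F$ has a purely uniform family if and only if it has a proof net.
\end{restatable}

\begin{example}
For a first-order variable $\alpha$ and a constant qubit type $T$, the formula
\[
\big((\alpha\multimap\alpha)\otimes(\alpha\multimap\alpha)\big)\multimap(T\otimes\alpha\multimap T\otimes\alpha)
\]
has two proof nets, which compose the given channels in the two possible orders. The quantum switch is a purely uniform family in which all four coefficients are non-zero.
\end{example}

\section{Conclusion}\label{sec:conclusion}

In a positive additive precausal category, proof nets and classical randomness account for every uniform process built from $\otimes$, $<$ and $\parr$, and positivity is exactly the condition for this to hold. The classical and quantum models also interpret second-order quantifiers, without leaving finite dimensions.

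Two questions remain. Our construction of nested quantifiers uses the real numbers to find an analytic centre, and we have not settled the case of scalars such as $\mathbb Q^+$. Theorem~\ref{thm:quantum} identifies the purely uniform families among the causal ones, but it does not list the interference coefficients that give a causal family. A graphical criterion for them would extend pomset proof nets to indefinite causal order.

\appendix

\section{Proofs for Section \ref{sec:types}}

\lemdense*
\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Write $v=v_+-v_-$ as a difference of states. By the transpose of APC5, $v_-$ is a summand of $ru$ for some $r\in R$. Hence $v+(r+k)u$ is a state for every $k\in\mathbb N$. For all but at most one $k$, the scalar $s=(1+r+k)^{-1}$ exists in $R$, and $s(v+(r+k)u)=u+s(v-u)$.

Let $\af$ be an affine subspace as in the statement. By the first part, $\af$ is the affine hull of $\af\cap\catc(I,A)$, and $\af^*$ is that of $\af^*\cap\catc(A,I)$. Also $\af^{**}=\af$, since $\af$ is non-empty and misses $0$. So these two intersections are dual to each other, and define a type with affine hull $\af$.

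Conversely, a type $X$ has $c_X^*=\af_X^*\cap\catc(A,I)$. So $\af_X$ is as in the statement, and $c_X=c_X^{**}=\af_X\cap\catc(I,A)$.
\end{proof}

\lemsigns*
\begin{proof}[Proof of Lemma~\ref{lem:signs}]
A functional equals $1$ on $u_X+V_X^+$ exactly when it lies in $t_X+(V_X^-)^*$. This gives the grading of $X^*$.

For all three connectives, $u=u_X\otimes u_Y$ and $t=t_X\otimes t_Y$. By Lemma~\ref{lem:dense}, $\af_{X\otimes Y}$ is the affine hull of the product states. This is $u$ plus the summands with signs $(+,0)$, $(0,+)$ and $(+,+)$. By duality, $\af_{X\parr Y}$ is $u$ plus all summands with at least one $+$.

The condition defining $X<Y$ says that $(\id\otimes\pi)h=0$ for all $\pi\in(V_Y^-)^*$. Imposing it on $\af_{X\parr Y}$ removes precisely the summand $(+,-)$. By Lemma~\ref{lem:dense}, the resulting affine subspace is $\af_{X<Y}$.
\end{proof}

\section{Proofs for Section \ref{sec:nets}}

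We use two properties of the sign table. The set $\{0,-\}$ is closed under all connectives, and a subformula has value $0$ only if all its occurrences have sign $0$.

\lemnets*
\begin{proof}[Proof of Lemma~\ref{lem:nets}]
Given a chordless cycle, orient its links by $s(a_i)=-$ and $s(b_i)=+$. The smallest subformula containing $b_i$ and $a_{i+1}$ contains no other occurrence of the cycle, since that occurrence would be joined to one of them by an arc. So this subformula has value $-$. All occurrences outside these subformulas have sign $0$, and hence $F(s)=-$.

Conversely, let $\lambda$ be a minimal bad subset of the linking, with an orientation $s$ such that $F(s)=-$. We mark some subformulas as \emph{exposed}, starting with $F$ and working downwards, in such a way that none has value $+$.
\begin{itemize}
\item Suppose an exposed subformula is a $\otimes$ or a $<$, and both children have non-zero values. Then its value is $-$. Expose one child of value $-$, taking the right child in the case of $<$. Call the other child \emph{covered}.
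\item For any other exposed compound subformula, expose both children.
\end{itemize}
Each occurrence $b$ of sign $+$ lies in a unique covered child $C(b)$, whose exposed sibling we call $H(b)$. A \emph{selection} $g$ chooses, for each such $b$, an occurrence $g(b)$ of sign $-$ in $H(b)$. Selections exist, and $b\to g(b)$ is always an arc. A selection defines a map $\lambda\to\lambda$, sending the link of $b$ to the link of $g(b)$.

We claim that every non-empty $\lambda'\subseteq\lambda$ closed under this map is bad. Let $s'$ be the restricted orientation. By induction from the leaves, no exposed subformula has value $+$ under $s'$. The only case to check is that of a covered child of value $+$. Such a child contains some $b$ with $s'(b)=+$. Its sibling then contains $g(b)$, so has non-zero value, and by induction has value $-$. So the parent has value $-$. Since $F(s')\neq0$, the claim follows.

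By minimality, every selection induces a cyclic permutation of all of $\lambda$. In particular, every selection is a bijection from the occurrences of sign $+$ to those of sign $-$. This has three consequences.
\begin{enumerate}
\item $H(b)$ has only one occurrence of sign $-$, as otherwise we could change $g(b)$ alone. Hence $C(b)$ has only one occurrence of sign $+$.
\item $H(b)$ has no occurrence $b'$ of sign $+$. Otherwise $H(b')$ would lie inside $H(b)$, giving $g(b')=g(b)$.
\item $C(b)$ has no occurrence of sign $-$. Any such occurrence is some $g(b')$. The exposed subformula $H(b')$ would then contain $C(b)$, and hence $b$, contrary to (2).
\end{enumerate}
So the only non-zero occurrences in the parent of $C(b)$ are $b$ and $g(b)$. These parents are exposed and pairwise disjoint. The smallest subformula containing two of them has two exposed children with non-zero values, so it is a $\parr$. The cycle given by $a_{i+1}=g(b_i)$ is therefore chordless.
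\end{proof}

\section{Proofs for Section \ref{sec:uniform}}

\lemwires*
\begin{proof}[Proof of Lemma~\ref{lem:wires}]
We first extend naturality to all linear maps $f$ with $f(\af_{X_\alpha})\subseteq\af_{Y_\alpha}$. It suffices to treat one variable at a time. These maps form the affine space $\af_{X_\alpha\multimap Y_\alpha}$, whose distinguished state is $n=u_{Y_\alpha}\circ t_{X_\alpha}$. By Lemma~\ref{lem:dense}, $n+s(f-n)$ is causal for infinitely many $s$. The naturality equation is polynomial in $s$, so it also holds at $s=1$.

Let $\hat P$ be $P$ together with one \emph{dummy} element for each variable, and let $\hat P_\alpha$ be the part belonging to $\alpha$. We define an interpretation $G$ in which $G_\alpha$ has a basis $(e_p)_{p\in\hat P_\alpha}$. For first-order $\alpha$, take the first-order type on $I^{\oplus|\hat P_\alpha|}$ with its standard basis. For regular $\alpha$, take the dual of this type. Its affine space is a single point, which we use as the dummy basis vector and extend to a basis.

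Given an interpretation $X$, call a family of vectors $(v_p)_{p\in\hat P}$ \emph{admissible} if $v_p$ lies in the relevant $\af_{X_\alpha}$ whenever $p$ is first-order or a dummy. For such a family, the linear maps $e_p\mapsto v_p$ send $\af_{G_\alpha}$ into $\af_{X_\alpha}$. Expand $\theta_G(\bigotimes_{p\in P}e_p)$ in the product basis and apply naturality. This gives vectors $b_\varphi\in V_B$, indexed by the variable-preserving functions $\varphi:Q\to\hat P$, such that
\begin{equation}\label{eq:expand}
\theta_X\Big(\bigotimes_{p\in P}v_p\Big)=\sum_\varphi\Big(\bigotimes_{q\in Q}v_{\varphi(q)}\Big)\otimes b_\varphi
\end{equation}
for all $X$ and all admissible families.

Now let $X_\alpha$ be the first-order type on $I^{\oplus2|\hat P_\alpha|}$, with standard basis $(z_p,z'_p)_{p\in\hat P_\alpha}$. Fix $p\in\hat P$ and put $v_r=z_r$ for all $r\neq p$. We make two choices of $v_p$.

First take $v_p=(1-x)z_p+xz'_p$ for $x\in K$. Suppose $\varphi$ takes the value $p$ exactly $k\geq1$ times. Consider the basis tensor obtained from $\bigotimes_qz_{\varphi(q)}$ by replacing every $z_p$ with $z'_p$. Its coefficient on the right of~\eqref{eq:expand} is $x^kb_\varphi$. The left side has degree at most one in $x$, and is constant if $p$ is a dummy. As $K$ is infinite, $b_\varphi=0$ unless $\varphi$ is an injection into $P$.

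Next, if $p\in P$ is regular, take $v_p=0$. The left side vanishes, so $b_\varphi=0$ whenever $\varphi$ misses $p$.

Only linkings remain. Thus $\theta_X$ and $\sum_\sigma w_\sigma\otimes b_\sigma$ agree on the products of admissible families, and these span the domain for every $X$. Finally, $b_\sigma$ is recovered by applying $\theta_X$ to $\bigotimes_pz_p$ and projecting each output $q$ onto the coordinate $z_{\sigma(q)}$. This is a composite in $\catc$, so $b_\sigma$ is a state of $\catc$, and it is unique.
\end{proof}

Let $N=|P|+|Q|$. Call a graded interpretation \emph{large} if $\dim V^+_{X_\alpha}\geq N$ for all $\alpha$, and $\dim V^-_{X_\alpha}\geq N$ for all regular $\alpha$. By Lemma~\ref{lem:dense}, large interpretations exist on any carriers $A$ with $\dim V_A>2N$.

\begin{lemma}\label{lem:test}
If scalars $a_\sigma\in K$ satisfy the equations of Theorem~\ref{thm:class}, then $\sum_\sigma a_\sigma w_\sigma\in\af_{F(X,X)}$ for all $X$. Conversely, if this membership holds for one large $X$, then the equations hold.
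\end{lemma}

\begin{proof}
Grade each $X_\alpha$. The vector space of $F(X,X)$ splits into summands indexed by the assignments $s$ of signs to occurrences. By Lemma~\ref{lem:signs}, a vector lies in $\af_{F(X,X)}$ exactly when its component at $s=0$ is $u_{F(X,X)}$ and its components with $F(s)=-$ vanish.

The identity on $X_\alpha$ is $u\circ t+e^++e^-$, where $e^\pm$ is the projection onto $V^\pm_{X_\alpha}$. As vectors of $X_\alpha^*\otimes X_\alpha$, the three terms have signs $(0,0)$, $(-,+)$ and $(+,-)$. The last vanishes for first-order $\alpha$. A discarded input contributes $t$, which has sign $0$. Expanding every link therefore gives
\[
\sum_\sigma a_\sigma w_\sigma=\sum_{(\lambda,s)}\Big(\sum_{\sigma\supseteq\lambda}a_\sigma\Big)w_{\lambda,s}.
\]
Here $(\lambda,s)$ ranges over oriented partial linkings. The vector $w_{\lambda,s}$ has $e^{s(q)}$ on the link of $\lambda$ with positive end $q$, and has $u$ or $t$ on every occurrence outside $\lambda$. It lies in the summand $s$, and $w_{\emptyset,0}=u_{F(X,X)}$. This proves the first assertion.

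For the converse, it suffices to show that the $w_{\lambda,s}$ with a fixed $s$ are linearly independent when $X$ is large. Choose bases adapted to the gradings. Given $\lambda$, assign distinct basis vectors of the appropriate signs to its links. Place each vector at the positive end of its link and its dual at the negative end, with $u$ or $t$ elsewhere. This basis tensor has coefficient $1$ in $w_{\lambda,s}$, and coefficient $0$ in $w_{\lambda',s}$ for $\lambda'\neq\lambda$.
\end{proof}

\thmclass*
\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemma~\ref{lem:wires} with $B=I$, the natural families of morphisms of $\catc$ are the sums $\sum_\sigma a_\sigma w_\sigma$, with unique $a_\sigma\in R$. By Lemma~\ref{lem:dense}, such a sum lies in $c_{F(X,X)}$ exactly when it lies in $\af_{F(X,X)}$. Now apply Lemma~\ref{lem:test}.
\end{proof}

\thmmain*
\begin{proof}[Proof of Theorem~\ref{thm:main}]
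$(1)\Rightarrow(2)$: A sum of non-negative scalars vanishes only if every term does. So the equations for bad $\lambda$ in Theorem~\ref{thm:class} say exactly that $a_\sigma=0$ whenever $\sigma$ contains a bad partial linking. Apply Lemma~\ref{lem:nets}.

$(2)\Rightarrow(3)$: A convex combination has at least one term.

$(3)\Rightarrow(1)$: Suppose $R=K$. We encode Specker's three bits, every two of which are required to differ~\cite{Spe}. Take first-order variables $\alpha_1,\alpha_2,\alpha_3$, where $\alpha_i$ has one positive occurrence $q_i$ and two negative occurrences $p_i^0,p_i^1$. A \emph{route} is a triple $(i,j,b)$ with $i\neq j$ in $\{1,2,3\}$ and $b\in\{0,1\}$. Two distinct routes \emph{clash} unless they are of the form $(i,j,b)$ and $(j,i,b)$. Let $F$ be the par of the following blocks:
\begin{itemize}
\item for each $i$, a source block $q_i\otimes\big(\bigparr_{e=(i,\cdot,\cdot)}\mathrm{out}_e\big)$;
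\item for each $j$ and $b$, a target block $\big(\bigparr_{e=(\cdot,j,b)}\mathrm{in}_e\big)\otimes p_j^b$;
\item for each clashing pair $\{e,e'\}$, a clash block $(\mathrm{in}_e\parr\mathrm{out}_{e'})\otimes(\mathrm{in}_{e'}\parr\mathrm{out}_e)$.
\end{itemize}
Each route $e$ visits its source block, then its clash blocks in some fixed order, and then its target block. The symbol $\mathrm{out}_e$ in one block and the symbol $\mathrm{in}_e$ in the next stand for the negative and the positive literal of a fresh first-order variable. The links along the routes are forced. So a linking is just a triple of bits $(b_1,b_2,b_3)$, where $q_i$ is linked to $p_i^{b_i}$.

A partial linking $\lambda$ has only one orientation. It is bad exactly when it is non-empty and no block has value $+$. The second condition says the following about the occurrences that $\lambda$ uses.
\begin{itemize}
\item If it uses $q_i$, it uses some $\mathrm{out}_e$ in that source block.
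\item If it uses $\mathrm{in}_e$ in a clash block, it uses $\mathrm{out}_e$ and does not use $\mathrm{in}_{e'}$ there.
\item If it uses $\mathrm{in}_e$ in a target block, it uses the occurrence $p_j^b$ there, and hence $q_j$.
\end{itemize}
Following a route forwards, we see that a bad $\lambda$ uses some $q_i$. It then contains a whole route $(i,j,b)$ and the link $\{p_j^b,q_j\}$. It also contains a whole route starting at $j$. It cannot contain two clashing routes, so this route is $(j,i,b)$, and $\{p_i^b,q_i\}\in\lambda$. For the same reason, $\lambda$ does not use the third occurrence $q_k$. So the linkings extending a bad $\lambda$ are exactly the two triples with $b_i=b_j=b$, for some $i,j,b$.

Conversely, the routes $(i,j,b)$ and $(j,i,b)$, together with the links $\{p_i^b,q_i\}$ and $\{p_j^b,q_j\}$, form a bad partial linking. Any triple has two equal bits, so $F$ has no proof net. Give weight $-\tfrac14$ to the two constant triples and $\tfrac14$ to the other six. The weights sum to $1$, and they cancel on the two extensions of each bad $\lambda$. By Theorem~\ref{thm:class}, they define a uniform process of $F$.
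\end{proof}

\cormonoidal*
\begin{proof}[Proof of Corollary~\ref{cor:monoidal}]
Every wiring satisfies the monoidal equation. For $\theta=\sum_\sigma a_\sigma w_\sigma$, that equation therefore reads
\[
\sum_\sigma a_\sigma\,w_\sigma\otimes w_\sigma=\sum_{\sigma,\tau}a_\sigma a_\tau\,w_\sigma\otimes w_\tau.
\]
The wirings are linearly independent at the interpretation used at the end of the proof of Lemma~\ref{lem:wires}. So $a_\sigma a_\tau=0$ for $\sigma\neq\tau$. Since the coefficients sum to $1$, the process is a single wiring. By Theorem~\ref{thm:class} and Lemma~\ref{lem:nets}, a single wiring is a uniform process exactly when its linking is a proof net.
\end{proof}

\section{Proofs for Section \ref{sec:poly}}

We will use the following consequence of positivity, for a morphism $g:A\to B$ of $\catc$:
\begin{equation}\label{eq:vanish}
\dis_B\circ g\circ\mix_A=0\quad\Longrightarrow\quad g=0.
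\end{equation}
Indeed, for any state $x$ and effect $\pi$, APC5 makes $\pi\circ g\circ x$ a summand of a multiple of $\dis_B\circ g\circ\mix_A$. We also use that only $\mathbf 0$ has a causal map to $\mathbf 0$, and that $\mathbf 1$ has a causal map only to $\mathbf 1$.

\corend*
\begin{proof}[Proof of Corollary~\ref{cor:end}]
By Lemma~\ref{lem:wires}, a wedge from a type $Z$ has the form $\sum_\sigma w_\sigma\circ g_\sigma$ for unique effects $g_\sigma$, with the wirings viewed as states. Applying it to $u_Z$ gives a uniform process. By Theorem~\ref{thm:main} and~\eqref{eq:vanish}, $g_\sigma=0$ unless $\sigma$ is a proof net. Given this, the family is causal exactly when $\sum_\sigma g_\sigma\in c_Z^*$. This says that $(g_\sigma)_\sigma$ is a causal map into the stated object. There is a unique wedge from $\mathbf 0$ and none from $\mathbf 1$, so the universal property holds for them too.
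\end{proof}

For nested quantifiers, we describe the functors involved without reference to $\catc$. Let $\Af$ be Jen\v{c}ov\'a's category~\cite{Jen}. Its objects are finite-dimensional real vector spaces with a non-empty affine subspace missing $0$, and its morphisms are the linear maps preserving these subspaces. The affine descriptions in the proof of Lemma~\ref{lem:signs} define functors $(-)^*,\otimes,<,\parr$ on $\Af$. An object is determined up to isomorphism by its two dimensions. So, by Lemma~\ref{lem:dense}, every object is isomorphic to one coming from a type.

\begin{definition}
A \emph{schema} in $k$ variables consists of a finite non-empty family $(M_j)_{j\in J}$ of tensor products of literals, together with affine subspaces
\[
\af(X,Y)\subseteq\bigoplus_{j\in J}M_j(X,Y)\qquad(X,Y\in\Af^k)
\]
that lift this direct sum to a functor $(\Af^{op})^k\times\Af^k\to\Af$. We require that $\af(I,I)\subseteq\mathbb R^J$ and its dual each contain a strictly positive vector.
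\end{definition}

Suppose $X$ and $Y$ are tuples of types. Each $M_j(X,Y)$ is then a type, whose distinguished state and effect we call $u_j$ and $t_j$. Applying the functor to the maps $u$ and $t$ of the arguments gives
\begin{equation}\label{eq:transport}
\begin{aligned}
a\in\af(I,I)&\ \Longrightarrow\ (a_ju_j)_j\in\af(X,Y),\\
z\in\af(X,Y)&\ \Longrightarrow\ (t_jz_j)_j\in\af(I,I).
\end{aligned}
\end{equation}
In particular, if $y\in\af(I,I)^*$ then $(y_jt_j)_j\in\af(X,Y)^*$.

\begin{lemma}\label{lem:flat}
For tuples of types $X,Y$, rescaling the summands by suitable positive reals turns $\af(X,Y)$ into the affine hull of a type.
\end{lemma}

\begin{proof}
Write $u_j=\lambda_j\mix$, $t_j=\mu_j\dis$ and $\delta_j=\dis\circ\mix>0$ on the $j$th summand. Then $\lambda_j\mu_j\delta_j=1$. Put $\Delta=\sum_j\delta_j$.

The non-negative points of $\af(I,I)$ form a compact set, because the dual contains a strictly positive vector. Let $a$ maximise $\prod_ja_j^{\delta_j}$ on this set. The set contains a strictly positive point, so $a$ is strictly positive. The gradient $(\delta_j/a_j)_j$ of the logarithm is therefore a functional that is constant on $\af(I,I)$, with value $\Delta$. Thus $y_j=\delta_j/(\Delta a_j)$ defines an element of $\af(I,I)^*$.

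Rescale the $j$th summand by $(a_j\lambda_j)^{-1}$. The state $(a_ju_j)_j$ becomes $\mix$. The effect $(y_jt_j)_j$ becomes $\Delta^{-1}\dis$, since $y_j\mu_ja_j\lambda_j=\Delta^{-1}$. Apply Lemma~\ref{lem:dense}.
\end{proof}

Conjugating by these rescalings turns a schema into a functor from types to types. The connectives respect isomorphisms of carriers, so we suppress the rescalings from now on.

\begin{lemma}\label{lem:end}
The end of a schema in one variable exists in $\caus[\catc]$. As a functor of the other variables, it is constantly $\mathbf 0$ or is given by a schema, and this description does not depend on $\catc$.
\end{lemma}

\begin{proof}
Call the variable $\alpha$, and write $Y$ for all the other arguments, of both variances. Let $J'$ be the set of pairs $(j,\sigma)$, where $\sigma$ is a linking of the $\alpha$-literals in $M_j$. Let $M_{j,\sigma}$ be $M_j$ with these literals deleted. Define
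\[
W_X:\bigoplus_{(j,\sigma)\in J'}M_{j,\sigma}(Y)\to\bigoplus_{j\in J}M_j(X,X,Y),
\qquad W_X(z)=\Big(\sum_\sigma w_\sigma\otimes z_{j,\sigma}\Big)_j,
\]
and put $\afb(Y)=\bigcap_{X\in\Af}W_X^{-1}\af(X,X,Y)$. This is a possibly empty affine subspace missing $0$, and it is functorial in $Y$. The intersection is unchanged if $X$ ranges over types, because $W_X$ commutes with isomorphisms.

Let $\Pi$ be the set of non-negative points of $\afb(I)$. Let $J''\subseteq J'$ be the set of coordinates that are non-zero somewhere on $\Pi$.

Apply Lemma~\ref{lem:wires} to each summand. It shows that the wedges from a type $Z$ are the families $W_X\circ g$, for a unique morphism $g$ of $\catc$ with $g(c_Z)\subseteq\afb(Y)$. Functoriality, as in~\eqref{eq:transport}, then gives
\[
(t_i\circ g_i\circ u_Z)_{i\in J'}\in\Pi.
\]
If $\Pi$ is empty, only $\mathbf 0$ has a wedge, so the end is $\mathbf 0$. Otherwise~\eqref{eq:vanish} gives $g_i=0$ for all $i\notin J''$.

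In the second case, intersect $\afb(Y)$ with the sum of the summands indexed by $J''$. This is a schema. Indeed, it is functorial because maps act on each summand separately. At $Y=I$ it contains a strictly positive point, namely an average of points of $\Pi$. It is then non-empty for every $Y$, because each object of $\Af$ has maps to and from $I$. If $y$ is a strictly positive vector in the dual of $\af(I,I,I)$, then $(j,\sigma)\mapsto y_j$ is one in the new dual.

We have shown that wedges from $Z$ correspond, by composition with $W_X$, to causal maps from $Z$ into the value of this schema. The same holds trivially for $Z=\mathbf 0$ and $Z=\mathbf 1$. Since $W_X$ is natural in $Y$, this schema is the end.
\end{proof}

\thmpoly*
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Variables assigned $\mathbf 0$ or $\mathbf 1$ can be replaced by those constants. So we may assume that all free variables range over types.

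(1) We show, by induction on size, that every formula is constantly $\mathbf 0$, constantly $\mathbf 1$, or given by a schema, independently of $\catc$.

Literals and $I$ are schemas, and schemas are closed under duals. Take two schemas with strictly positive vectors $a,a'$ and strictly positive dual vectors $y,y'$. For $\otimes$, $<$ and $\parr$, distribute the tensor product over the direct sums, and use $a\otimes a'$ and $y\otimes y'$. For the product, take $\af\times\af'$ inside the direct sum, and use $(a,a')$ and $(y/2,y'/2)$. A map into this object is causal exactly when both components are. Coproducts follow by duality.

A multiplicative connective with an argument $\mathbf 0$ or $\mathbf 1$ returns $\mathbf 0$ or $\mathbf 1$. By the tables in the appendix of~\cite{SK22}, the result depends only on whether each argument is $\mathbf 0$, $\mathbf 1$ or a type. We also have $X\times\mathbf 1\cong X$ and $X\times\mathbf 0\cong\mathbf 0$, and dually for $\oplus$. The end of a functor that is constantly $\mathbf 0$ or $\mathbf 1$ is that constant. Lemma~\ref{lem:end} handles the remaining ends, and $\exists$ follows by duality.

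(3) A schema without variables is an affine subspace of $\mathbb R^J$ with compact non-negative part. Here every $\lambda_j$ and $\delta_j$ equals $1$, so the rescaling does not depend on $\catc$ either.

(2) The main point is that uniform maps $F\to G\to H$ compose. This is trivial if $F$ is $\mathbf 0$ or $H$ is $\mathbf 1$. Otherwise all three are schemas. By Lemma~\ref{lem:wires}, the components of the two maps are non-negative combinations of wirings. A composite of wirings is a wiring, multiplied by the linear dimension $n_\alpha$ of the carrier of $X_\alpha$ for each closed loop of the variable $\alpha$. So the composite is a finite sum
\[
\sum_r a_r\Big(\prod_\alpha n_\alpha^{\ell_{r,\alpha}}\Big)w_r,\qquad a_r>0,
\]
where $w_r$ is a wiring in a summand $j(r)$ of the schema $F\multimap H$.

This composite is causal. Apply the effect $(y_jt_j)_j$, where $y$ is a strictly positive dual vector of that schema. Each $t_j$ takes the value $1$ on a wiring, so
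\[
\sum_r a_r\,y_{j(r)}\prod_\alpha n_\alpha^{\ell_{r,\alpha}}=1
\]
for every interpretation. Comparing the case where all $n_\alpha=1$ with the case where all $n_\alpha=2$ shows that every $\ell_{r,\alpha}$ is zero. The composite is thus a fixed combination of wirings, and is dinatural.

The rest is formal, as in~\cite{BFSS}. Applying a functor, currying and pairing all preserve dinaturality. So the $\bv$-structure of $\caus[\catc]$, and its products and coproducts, lift pointwise. Ends with parameters are computed pointwise, so interpretation commutes with substitution up to canonical isomorphism. The universal properties of the end and the product give the correspondence for $\forall$, and their uniqueness clauses give dinaturality in the remaining variables.

Finally, let $\theta$ be a uniform map, curried to have domain $I$ and codomain $F$, and substitute $G$ for $\alpha$. If $G$ is $\mathbf 0$ or $\mathbf 1$, we obtain one of the given cases of $\theta$. If $G$ is a schema, take $f:Y\to Y'$. By dinaturality of $\theta$, both sides of the required equation equal the image of $\theta_{G(Y',Y)}$ under the covariant action of $G(f,f):G(Y',Y)\to G(Y,Y')$. So the substituted family is uniform.
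\end{proof}

\propexp*
\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Suppose $!$ is such a comonad. Each state $\rho$ of $2=I\oplus I$ has a promotion $\hat\rho:I\to{!2}$. Dereliction sends $\hat\rho$ to $\rho$, so these vectors are distinct and non-zero. Contraction is a linear map sending each $\hat\rho$ to $\hat\rho\otimes\hat\rho$.

Such vectors are linearly independent. Indeed, suppose $v=\sum_ia_iv_i$, where $v$ and the $v_i$ are among them and the $v_i$ are independent. Contraction gives $a_ia_j=0$ for $i\neq j$ and $a_i^2=a_i$, so $v$ is one of the $v_i$. But $2$ has infinitely many states, while the carrier of $!2$ is finite-dimensional.
\end{proof}

\section{Proofs for Section \ref{sec:quantum}}

We use the first fundamental theorem of invariant theory~\cite{Weyl}: the $U(H)$-invariant vectors in a tensor product of copies of $H$ and $\overline H$ are spanned by the complete pairings of the copies of $H$ with the copies of $\overline H$.

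\thmquantum*
\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Each $D_{\sigma,\tau,\pi}$ is natural for all pure maps in the regular variables, since their occurrences are all linked. It is natural for isometries in the first-order variables, and these are the pure causal maps between first-order types. This proves one direction. For the other, let $\theta$ be purely uniform.

\emph{Step 1: first-order interpretations.} Interpret every variable by a first-order type, and choose orthonormal bases. A \emph{labelling} $x$ assigns a basis vector to each occurrence, and so determines product vectors $x_P$ and $x_Q$. By complete positivity, the block matrix
\[
J(x,y)=\langle x_Q|\,\theta_X(|x_P\rangle\langle y_P|)\,|y_Q\rangle\in B
\]
is positive semidefinite. Each occurrence has a ket index in $x$ and a bra index in $y$.

Naturality for unitaries makes $J$ invariant under the unitary group of each variable. It is therefore a combination of complete pairings of indices, with coefficients in $B$. Each pair belongs to a single variable and is of one of four kinds: output ket with input ket, output bra with input bra, input ket with input bra, or output ket with output bra. If the dimensions are at least $N$, the coefficient of a pairing is an entry of $J$. It is the entry whose indices agree on each pair and are otherwise distinct.

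Naturality for an inclusion $H\subseteq H'$ has two consequences. First, the matrix $J$ for $H$ is a restriction of the one for $H'$. So one set of coefficients works in all dimensions. Second, an entry vanishes if all input labels lie in $H$ and some output label lies in $H^\perp$. So every pairing with a pair of the fourth kind has coefficient zero. The remaining pairings are the maps $D_{\sigma,\tau,\pi}$, where for now $\sigma$ and $\tau$ are arbitrary variable-preserving injections $Q\to P$.

\emph{Step 2: all interpretations.} Since $\theta_X\neq0$, Step~1 shows that each variable has at most as many positive occurrences as negative ones. For regular $\alpha$, exchange $\alpha$ with $\alpha^\perp$ in $F$, and replace $X_\alpha$ by $X_\alpha^*$ in $\theta$. The transpose of a pure causal map is pure and causal, so the new family is purely uniform. Hence $\alpha$ has equally many occurrences of each sign, and the injections above are linkings.

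For any type $X_\alpha$, write $t_{X_\alpha}=\mu\dis$. Then $\mu\cdot\id$ is a pure causal map from $X_\alpha$ to the first-order type on the same carrier. For regular $\alpha$, the powers of $\mu$ on the two sides of~\eqref{eq:nat} cancel. So the expansion from Step~1 holds, with the same coefficients, for all interpretations.

\emph{Step 3: the diagonal coefficients.} Let $Z_d$ be the first-order type on $\mathcal L(\mathbb C^d)$. In $\theta_{X\otimes Z_d}$, feed a maximally mixed state into each input copy of $Z_d$, discard each output copy, and apply the distinguished effects $t$ to the constants. By functoriality, the result is a state of $F_0(X,X)$, where $F_0$ is $F$ with its constants replaced by $I$. This state equals
\[
\sum_{\sigma,\tau,\pi}d^{\,\ell(\sigma,\tau,\pi)-|P|}\;t(b_{\sigma,\tau,\pi})\,D_{\sigma,\tau,\pi}.
\]
Here $\ell(\sigma,\tau,\pi)$ is the number of cycles of the permutation of $P$ that extends $\pi$ and sends $\sigma(q)$ to $\tau(q)$. It equals $|P|$ only when $\sigma=\tau$ and $\pi=\id$.

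The set $c_{F_0(X,X)}$ is topologically closed. Letting $d\to\infty$ therefore gives
\[
\sum_\sigma t(b_{\sigma,\sigma,\id})\,w_\sigma\in c_{F_0(X,X)}.
\]
Let $x$ be a labelling with distinct input labels and $x_q=x_{\sigma(q)}$ for all $q\in Q$. Then $b_{\sigma,\sigma,\id}=J(x,x)$, so this operator is positive semidefinite. Take $X$ large, and apply Lemmas~\ref{lem:test} and~\ref{lem:nets}. They show that $t(b_{\sigma,\sigma,\id})=0$ unless $\sigma$ is a proof net. Since $t$ is a positive multiple of the trace, the same is true of $b_{\sigma,\sigma,\id}$.

\emph{Step 4: the other coefficients.} Given $\sigma,\tau,\pi$, choose $x$ and $y$ with $J(x,y)=b_{\sigma,\tau,\pi}$, as in Step~1. Then $J(x,x)=b_{\sigma,\sigma,\id}$ and $J(y,y)=b_{\tau,\tau,\id}$. In a positive semidefinite matrix, a zero diagonal block forces its row and column to vanish. So $b_{\sigma,\tau,\pi}=0$ unless both $\sigma$ and $\tau$ are proof nets.

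For the last assertion, a purely uniform family is non-zero, so some proof net occurs in its expansion. Conversely, let $\sigma$ be a proof net. Tensoring $w_\sigma$ with the distinguished states $u$ of the constants gives a purely uniform family, by Theorem~\ref{thm:main} and functoriality.
\end{proof}

\end{document}
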